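\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\hk}{\vec{\mathcal H}_k}

\title{A Short Proof of the Arc-Connectivity Version\\ of the Directed Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichromatic number $\dic(D)$ of a digraph $D$ exceeds its maximum local arc-connectivity $\lambda(D)$ by at most one. For $\lambda(D)\ge 3$, Aboulker, Aubian and Charbit described the digraphs attaining this bound in terms of directed Haj\'os joins and Haj\'os tree joins. We give a short proof of their theorem that assumes only Menger's Theorem and Brooks' Theorem for undirected graphs. The main point is that a Haj\'os tree join can be sought with a prescribed arc on its peripheral cycle, and that such joins, found on the two sides of a minimum dicut, can be glued together.
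\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$k$-dicolouring} of a digraph $D$ assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. The least $k$ for which one exists is the \emph{dichromatic number} $\dic(D)$, a parameter due to Neumann-Lara~\cite{NL82}. Replacing each edge of a graph by two opposite arcs turns its chromatic number into a dichromatic number, so theorems on graph colouring often have directed generalizations. This paper gives a new proof of one of them. We begin with its undirected ancestor, whose proof is the model for ours.

\subsection{The undirected case}

Let $\lambda(G)$ be the largest number of edge-disjoint paths between two vertices of a graph $G$. Then $\chi(G)\le\lambda(G)+1\le\Delta(G)+1$, and Brooks' Theorem says when the two ends of this chain are equal. The first inequality was studied by Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT17} for $k=3$, and by Stiebitz and Toft~\cite{ST18} for $k\ge4$.

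\begin{theorem}[\cite{ABHMT17,ST18}]\label{thm:undirected}
A graph $G$ with $\lambda(G)=k\ge3$ has chromatic number $k+1$ if and only if one of its blocks can be built by Haj\'os joins from odd wheels (if $k=3$) or from copies of $K_{k+1}$ (if $k\ge4$).
\end{theorem}

Stiebitz and Toft consider a critical graph and count its vertices of degree greater than $k$. If there is at most one, a theorem of Gallai~\cite{G63} applies. If there are two, they separate them by $k$ edges and replace one side of the cut by a clique, using a theorem of Gallai and Toft~\cite{T70}. Theorem~\ref{thm:undirected} was extended to hypergraphs in~\cite{SST22}.

\subsection{The directed case}

For distinct vertices $x,y$ of a digraph $D$, let $\lambda_D(x,y)$ be the largest number of arc-disjoint directed paths from $x$ to $y$, and let $\lambda(D)$ be the maximum of these numbers. Neumann-Lara~\cite{NL82} showed that $\dic(D)\le\lambda(D)+1$. Two operations are needed to describe the case of equality. We write $[u,v]$ for the \emph{digon} $\{uv,vu\}$.

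\begin{definition}[Directed Haj\'os join \cite{HK15,BBSS20}]
Let $D_1$ and $D_2$ be digraphs with exactly one common vertex $v$, and let $uv\in A(D_1)$ and $vw\in A(D_2)$. Their \emph{directed Haj\'os join} is $(D_1-uv)\cup(D_2-vw)$ together with the new arc $uw$.
\end{definition}

\begin{definition}[Haj\'os tree join \cite{AAC23}]
Let $T$ be a plane tree with at least one edge. For each edge $f=uv$ of $T$, let $D_f$ be a digraph that contains $[u,v]$ and no other vertex of $T$, the sets $V(D_f)\setminus V(T)$ being pairwise disjoint. The \emph{Haj\'os tree join} of the $D_f$ is the union of the digraphs $D_{uv}-[u,v]$ and of a new directed cycle, the \emph{peripheral cycle}, which visits the leaves of $T$ in their circular order in the plane.
\end{definition}

Fix $k\ge3$. The \emph{basic} digraphs are the symmetric odd wheels if $k=3$, and the symmetric complete digraph on $k+1$ vertices if $k\ge4$. Let $\hk$ consist of all digraphs that can be built from basic ones by the two operations above. The theorem of Aboulker, Aubian and Charbit reads as follows.

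\begin{theorem}[\cite{AAC23}]\label{thm:main}
Let $k\ge3$ and let $D$ be a digraph with $\lambda(D)=k$. Then $\dic(D)=k+1$ if and only if some block of some strong component of $D$ belongs to $\hk$.
\end{theorem}

It contains Theorem~\ref{thm:undirected} and, for maximum degree at least $3$, Mohar's directed version of Brooks' Theorem~\cite{M10}. The only earlier proof we know is the one in~\cite{AAC23}; see also~\cite{A23}. That proof first establishes a decomposition theorem for a third operation, the Haj\'os bijoin, through a case analysis with separate arguments for $k=3$ and $k\ge4$. It then turns bijoins into tree joins by means of a fourth operation, the extended Haj\'os tree join, and of the class it generates.

We need neither of these operations, and we treat all $k\ge3$ together. We find the tree join directly, by proving a stronger statement: unless the digraph is a directed Haj\'os join, \emph{every} arc lies on the peripheral cycle of some tree join (Theorem~\ref{thm:dec}). When at most one vertex has outdegree greater than $k$, the tree is a star. Otherwise we split the digraph along a minimum dicut. If a peripheral cycle found on one side runs into the dicut, we ask for a tree join on the other side through the same arc, and glue the two trees at a leaf.

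This gluing argument is the contribution of the paper. The scheme of the induction is that of Stiebitz and Toft~\cite{ST18}, and the splitting is a directed form of the Gallai--Toft construction. Most of the preliminary lemmas have counterparts in~\cite{AAC23} or in earlier work. We indicate this as we go, and prove all of them.

Sections~\ref{sec:def} and~\ref{sec:tools} contain notation and tools. Section~\ref{sec:first} studies minimum dicuts and Section~\ref{sec:joins} the two joins. The decomposition theorem is proved in Section~\ref{sec:dec}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:structure}.

\section{Definitions}\label{sec:def}

Digraphs are finite and loopless. It is convenient to tolerate parallel arcs, although the digraphs that matter will turn out to have none. We say \emph{dipath} and \emph{dicycle} for directed path and directed cycle; a digon is a dicycle. The words \emph{path}, \emph{cycle}, \emph{neighbour}, \emph{connected}, \emph{cutvertex} and \emph{block} refer to the underlying simple graph, and \emph{biconnected} means connected without a cutvertex. A digraph is \emph{symmetric} if each arc lies in a digon, and \emph{strong} if it has a dipath from any vertex to any other. Blocks of strong digraphs are strong.

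For $X\subseteq V(D)$, the numbers of arcs leaving and entering $X$ are $d^+(X)$ and $d^-(X)$. The arcs leaving a non-empty proper subset form a \emph{dicut}. A digraph is \emph{Eulerian} if $d^+(v)=d^-(v)$ for each vertex $v$.

A digraph is \emph{$(k+1)$-dicritical} if it is not $k$-dicolourable but all its proper subdigraphs are. Such a digraph has no parallel arcs. It is biconnected, since dicolourings of blocks can be combined by permuting colours. Following~\cite{AAC23}, we call $D$ \emph{$k$-extremal} if it is strong, biconnected and satisfies $\dic(D)=\lambda(D)+1=k+1$.

\section{Tools}\label{sec:tools}

We quote two classical results.

\begin{theorem}[Menger~\cite{M27}]
For distinct vertices $x,y$ of a digraph $D$, the number $\lambda_D(x,y)$ is the minimum of $d^+(X)$ over all sets $X$ with $x\in X$ and $y\notin X$.
\end{theorem}

\begin{theorem}[Brooks~\cite{B41}]
A connected graph of maximum degree $\Delta$ that is not $\Delta$-colourable is a complete graph or an odd cycle.
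\end{theorem}

The next lemma is proved in~\cite{AAC23} with Hall's Theorem. Averaging is enough.

\begin{lemma}\label{lem:cut}
Let $k\ge1$, let $D$ be $(k+1)$-dicritical, and let $(X,Y)$ be a partition of $V(D)$ into non-empty sets. Then $d^+(X)\ge k$. If $d^+(X)=d^+(Y)=k$, then, possibly after exchanging $X$ and $Y$, there are $k$-dicolourings $\varphi$ of $D[X]$ and $\psi$ of $D[Y]$ such that:
\begin{itemize}
\item all vertices of $X$ with a neighbour in $Y$ have the same colour under $\varphi$;
\item for each colour $j$, exactly one arc goes from $X$ to $\psi^{-1}(j)$, and exactly one goes from $\psi^{-1}(j)$ to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any $k$-dicolourings $\varphi$ of $D[X]$ and $\psi$ of $D[Y]$. For each permutation $\pi$ of the colours, $\varphi\cup(\pi\circ\psi)$ has a monochromatic dicycle, which meets both $X$ and $Y$. So some arc from $X$ to $Y$ is monochromatic. For a uniformly random $\pi$, each such arc is monochromatic with probability $1/k$. Hence $d^+(X)\ge k$, and if equality holds then every $\pi$ makes exactly one of these arcs monochromatic.

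Assume $d^+(X)=d^+(Y)=k$. The \emph{type} of an arc with ends $x\in X$ and $y\in Y$ is $(\varphi(x),\psi(y))$. Two arcs whose types are equal, or differ in both coordinates, can be made monochromatic simultaneously. So the types of the $k$ arcs from $X$ to $Y$ are distinct and pairwise share a coordinate. Up to exchanging the roles of the two coordinates, they are $(i,1),\dots,(i,k)$ for some $i$. When one of these arcs is made monochromatic, the monochromatic dicycle must use it, and it returns to $X$ by an arc of the same type. Thus the $k$ arcs from $Y$ to $X$ have the same $k$ types.
\end{proof}

By Menger's Theorem, a $(k+1)$-dicritical digraph therefore has $k$ arc-disjoint dipaths from any vertex to any other. This gives Neumann-Lara's bound $\dic\le\lambda+1$. In particular, \emph{a strong biconnected digraph is $k$-extremal as soon as it has $\lambda\le k$ and is not $k$-dicolourable.}

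\section{Minimum dicuts of $k$-extremal digraphs}\label{sec:first}

From now on $k\ge3$. The first lemma is the directed form of an observation in~\cite{ST18}; its last assertion appears in~\cite{AAC23}.

\begin{lemma}\label{lem:block}
If $\lambda(D)\le k$, then every $(k+1)$-dicritical subdigraph $H$ of $D$ is a block of a strong component of $D$. In particular, $k$-extremal digraphs are $(k+1)$-dicritical.
\end{lemma}

\begin{proof}
Being strong and biconnected, $H$ lies in a block $B$ of a strong component. Call a directed walk of $B$ \emph{external} if it uses no arc of $H$; length zero is allowed. No external walk joins distinct vertices $x,y$ of $H$, because $\lambda_H(x,y)\ge k$.

As $B$ is strong, each $z\in V(B)$ has an external walk from $H$ to $z$ and one from $z$ to $H$. These can be concatenated, so all of them have the same end $p(z)$ in $H$. Clearly $p(z)=z$ for $z\in V(H)$, and $p(z)=p(z')$ for every arc $zz'$ of $B$ outside $H$. So no such arc has both ends in $H$, and a vertex $z\in V(B)\setminus V(H)$ would make $p(z)$ a cutvertex of $B$. Hence $B=H$.
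\end{proof}

In a $k$-extremal digraph, a set $X$ is \emph{tight} if $d^+(X)=k$. By Lemma~\ref{lem:cut} and Menger's Theorem, for any distinct $x,y$ some tight set contains $x$ and not $y$. Part (b) below is a special case of a theorem of Lov\'asz~\cite{L73}.

\begin{lemma}\label{lem:tight}
Let $D$ be $k$-extremal.
\begin{itemize}
\item[(a)] If two tight sets intersect and their union is not $V(D)$, then their union is tight.
\item[(b)] $D$ is Eulerian. Hence the complement of a tight set is tight.
\item[(c)] Every tight set induces a connected subdigraph.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $d^+(X\cap Z)+d^+(X\cup Z)\le d^+(X)+d^+(Z)=2k$, and both terms on the left are at least $k$.

(b) Fix a vertex $v$. By (a), the maximal tight sets avoiding $v$ partition $V(D)\setminus\{v\}$. Each of them satisfies $d^+(X)-d^-(X)\le0$. This quantity is additive over disjoint sets and vanishes on $V(D)$, so $d^+(v)\ge d^-(v)$. Summing over all $v$ shows that equality always holds.

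(c) At least $k$ arcs leave each component of $D[X]$, and all of them leave $X$.
\end{proof}

A vertex of a $k$-extremal digraph is \emph{low} if its outdegree, and thus its indegree, is $k$. Otherwise it is \emph{high}.

\begin{definition}[Splitting]\label{def:split}
Let $D$ be $k$-extremal and let $X,Y$ be complementary tight sets, named and coloured as in Lemma~\ref{lem:cut}. The $2k$ arcs between $X$ and $Y$ are the \emph{cut arcs}, and the two that have an end in $\psi^{-1}(j)$ are \emph{mates}.
\begin{itemize}
\item $D_X$ is obtained by replacing $Y$ with a symmetric complete digraph on new vertices $y_1,\dots,y_k$. Each cut arc with an end in $\psi^{-1}(j)$ has this end moved to $y_j$.
\item $D_Y$ is obtained by contracting $X$ to a new vertex $x^*$.
\end{itemize}
The other vertices of $D_X$ and $D_Y$ are \emph{old}. Arcs with at least one old end are identified with the corresponding arcs of $D$.
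\end{definition}

\begin{lemma}\label{lem:split}
Both $D_X$ and $D_Y$ are $k$-extremal. New vertices are low, and old vertices keep their degrees.
\end{lemma}

\begin{proof}
The degrees are clear. Let $D'$ be one of the two digraphs, $N$ its set of new vertices, and $S$ the side that $N$ replaces. Contracting $N$ in $D'$ gives the same digraph as contracting $S$ in $D$. Since $D'[N]$ is strong, it follows that $D'$ is strong and that no old vertex is a cutvertex. No new vertex is a cutvertex either, because the old vertices induce a connected subdigraph and each new vertex has an old neighbour.

If $a$ or $b$ is new, then $\lambda_{D'}(a,b)\le k$ by the degrees. If both are old, take a tight set $Z$ of $D$ containing $a$ and not $b$. By Lemma~\ref{lem:tight}(a), we may assume that $Z$ contains $S$ or is disjoint from it. Then $Z$ gives a dicut of size $k$ in $D'$. So $\lambda(D')\le k$.

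Suppose $D'$ has a $k$-dicolouring. Permute its colours so that each $y_j$ has colour $j$, or so that $x^*$ has the colour that $\varphi$ gives to the ends of the cut arcs. Keep the colours of the old vertices and colour $S$ with $\psi$ or $\varphi$ respectively. Some dicycle of $D$ is now monochromatic, and it is not contained in $S$. Replacing each of its maximal subpaths in $S$ by the new vertex of the same colour gives a monochromatic closed directed walk in $D'$, a contradiction.
\end{proof}

\section{Properties of the two joins}\label{sec:joins}

In this section we show how to recognize the two joins, and that they respect extremality. Statements close to Lemmas~\ref{lem:directed}, \ref{lem:frame} and~\ref{lem:converse} appear in~\cite{AAC23}. We derive the first two from a common observation.

\begin{lemma}\label{lem:torso}
Let $D$ be $k$-extremal, and let $P$ be a subdigraph with distinct vertices $u,v$ such that no arc outside $P$ has an end in $V(P)\setminus\{u,v\}$. Form $P^+$ from $P$ by adding a new arc $uv$ if $D-A(P)$ has a dipath from $u$ to $v$, and a new arc $vu$ if it has one from $v$ to $u$. If at least one arc is added and $P^+$ is not $k$-dicolourable, then $P^+$ is $k$-extremal.
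\end{lemma}

\begin{proof}
In a path or dipath of $D$ with both ends in $P$, an excursion outside $P$ runs between $u$ and $v$, and can be replaced by a new arc. So $P^+$ is biconnected and strong. Let $Z$ be a tight set of $D$. At most one new arc leaves $Z\cap V(P)$, and if one does, then some arc of the corresponding dipath of $D-A(P)$ leaves $Z$. So at most $k$ arcs of $P^+$ leave $Z\cap V(P)$, and $\lambda(P^+)\le k$.
\end{proof}

\subsection{Directed Haj\'os joins}

Call a digraph $D$ \emph{firm} if $D-v-e$ is connected for every vertex $v$ and every arc $e$.

\begin{lemma}\label{lem:directed}
Let $D$ be $k$-extremal, and suppose that $D-v-uw$ is disconnected for a vertex $v$ and an arc $uw$. Then $D$ is a directed Haj\'os join of two smaller $k$-extremal digraphs, and $v$ is high.
\end{lemma}

\begin{proof}
As $D-v$ is connected, $D-v-uw$ has two components, with vertex sets $U\ni u$ and $W\ni w$. Put $P_1=D[U\cup\{v\}]$ and $P_2=D[W\cup\{v\}]$. Since $D$ is strong and no arc goes from $W$ to $U$, there are dipaths from $v$ to $u$ in $P_1$ and from $w$ to $v$ in $P_2$. No arc outside $P_1$ enters $u$, and no arc outside $P_2$ leaves $w$. Hence $P_1^+=P_1+uv$ and $P_2^+=P_2+vw$.

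Suppose $P_1^+$ has a $k$-dicolouring, and combine it with a $k$-dicolouring of $P_2$ that agrees with it on $v$. A monochromatic dicycle of $D$ must use $uw$, so it contains a dipath of $P_1$ from $v$ to $u$. This dipath forms a monochromatic dicycle with $uv$, a contradiction. The same argument applies to $P_2^+$. By Lemma~\ref{lem:torso} both digraphs are $k$-extremal, and $D$ is their directed Haj\'os join. Finally, $d^+(v)\ge k+(k-1)>k$.
\end{proof}

\subsection{Haj\'os tree joins}

A frame records the shape of a tree join, with no assumption on its parts.

\begin{definition}[Frame]
A \emph{frame} $(T,C)$ of a digraph $D$ consists of:
\begin{itemize}
\item a plane tree $T$ with at least one edge and $V(T)\subseteq V(D)$, whose edges need not be edges of $D$;
\item a dicycle $C$ of $D$ whose vertices are the leaves of $T$, in their circular order;
\item arc-disjoint subdigraphs $P_f$ for $f\in E(T)$, the \emph{pieces}, with union $D-A(C)$, such that $P_f$ meets $V(T)$ exactly in the ends of $f$, and each vertex outside $T$ lies in only one piece.
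\end{itemize}
The frame is \emph{trivial} if $T$ has a single edge.
\end{definition}

Every digon is the dicycle of a trivial frame. Note also that, for each edge $f$ of $T$, the leaves on one side of $f$ are consecutive on $C$. So $C$ passes between the two components of $T-f$ exactly once in each direction.

\begin{lemma}\label{lem:frame}
Let $(T,C)$ be a frame of a $k$-extremal digraph $D$. For each edge $f=uv$ of $T$, the digraph $D_f$ obtained from $P_f$ by adding a new digon $[u,v]$ is $k$-extremal. Thus $D$ is the Haj\'os tree join of the $D_f$, and:
\begin{itemize}
\item[(a)] no arc of a piece has both ends in $T$;
\item[(b)] every vertex of $T$ other than a leaf is high;
\item[(c)] every $k$-dicolouring of $P_f$ gives the same colour to both ends of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ consist of the vertices of the component of $T-f$ containing $u$, together with all vertices in the pieces of its edges. Define $W$ in the same way for $v$. Then $C$ has one arc $ab$ from $U$ to $W$ and one arc $e$ from $W$ to $U$. Every other arc of $D$ lies in $P_f$, $D[U]$ or $D[W]$.

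A dipath from $u$ to $a$ that leaves $U$ must return through $e$. If $a\ne u$ there are $k$ arc-disjoint dipaths from $u$ to $a$, so one of them stays in $U$. Similarly, a dipath from $b$ to $v$ can leave $W$ only through $e$, so some such dipath stays in $W$. Hence $D-A(P_f)$ has a dipath from $u$ to $v$, and by symmetry one from $v$ to $u$. That is, $D_f=P_f^+$.

Suppose $D_f$ has a $k$-dicolouring. Take $k$-dicolourings of $D[U]$ and $D[W]$, and permute the colours of the second so that $u$ and $v$ get different colours, and so do $a$ and $b$. This is possible because a random permutation fails with probability at most $2/k<1$. Extend the colouring to $P_f$ by permuting the dicolouring of $D_f$. A monochromatic dicycle avoids $ab$ and one of $u,v$. It therefore lies in $P_f$, $D[U]$ or $D[W]$, which is impossible. So $D$ is $k$-dicolourable, a contradiction.

By Lemma~\ref{lem:torso}, $D_f$ is $k$-extremal. It has no parallel arcs, which gives (a). Each end of $f$ has outdegree at least $k-1$ in $P_f$, and $2(k-1)>k$, which gives (b). Finally, $D_f$ is not $k$-dicolourable, which gives (c).
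\end{proof}

\begin{lemma}\label{lem:converse}
Every digraph in $\hk$ is $k$-extremal.
\end{lemma}

\begin{proof}
A basic digraph is strong, biconnected and not $k$-dicolourable. It has $\lambda\le k$ because all its vertices but at most one have in- and outdegree $k$.

Now let $D$ be a join of $k$-extremal digraphs $D_f$, indexed by the edges of a tree $T$; for a directed join, $T$ is the path $uvw$. Let $P_f$ be $D_f$ without its deleted arc or digon, and let $F$ be the set of added arcs.

Suppose $D$ has a $k$-dicolouring. In a tree join, the two ends of each edge of $T$ get the same colour, so the peripheral cycle is monochromatic. In a directed join there are monochromatic dipaths from $w$ to $v$ and from $v$ to $u$, which close up with $uw$. Both are impossible.

The digraph $D'=\bigcup_f D_f$ has the $D_f$ as its blocks, so $\lambda(D')\le k$. For each arc of $F$, consider the dipath of $D'$ that follows $T$ from its tail to its head. These dipaths are arc-disjoint and consist of deleted arcs. So no dicut is larger in $D$ than in $D'$, and $\lambda(D)\le k$.

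Each dicut of $D_f$ loses at most one arc in $P_f$. So each $P_f$ is strong, and hence so is $D$. Lastly, let $z\in V(D)$. Since the $D_f$ are biconnected, every vertex of $D-z$ is joined in $D-z$ to a vertex of $T$. The graph formed by $T$ and $F$ remains connected after deleting one vertex, or one edge of $T$. Each edge $f$ with $z\notin V(P_f)$ can be replaced by a path in $P_f$. So $D-z$ is connected.
\end{proof}

\section{A decomposition theorem}\label{sec:dec}

\begin{theorem}\label{thm:dec}
Let $D$ be a firm $k$-extremal digraph. Then:
\begin{itemize}
\item[(i)] every arc of $D$ lies on the dicycle of some frame of $D$;
\item[(ii)] $D$ is basic or has a non-trivial frame.
\end{itemize}
\end{theorem}

Only (ii) is needed for Theorem~\ref{thm:main}, but (i) carries the induction, which is on the number of high vertices.

\subsection{At most one high vertex}

The next lemma is a weak form of the directed version of Gallai's theorem, due to Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BBSS20}, who build on~\cite{HM11}. We prove it by Gallai's method of shifting colours~\cite{G63}, as they do.

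\begin{lemma}\label{lem:gallai}
Let $D$ be $k$-extremal, and let $B$ be a biconnected induced subdigraph with at least three vertices, all of them low. Then $B$ is a dicycle or a regular symmetric digraph.
\end{lemma}

\begin{proof}
For $x\in V(B)$, call a $k$-dicolouring of $D-x$ a \emph{colouring with hole $x$}. One exists and none extends to $D$. Since $x$ is low,
\begin{equation}\tag{$*$}\label{eq:hole}
\text{each colour appears on exactly one outneighbour and exactly one inneighbour of the hole.}
\end{equation}
We may therefore \emph{slide} the hole to any neighbour $y\in V(B)$, by uncolouring $y$ and giving its colour to $x$. Indeed, $x$ then has no outneighbour or no inneighbour of its own colour. Sliding the hole once around a cycle $xx_1\dots x_m$ of $B$ \emph{rotates} the colours of $x_1,\dots,x_m$ from $(c_1,\dots,c_m)$ to $(c_2,\dots,c_m,c_1)$, and changes nothing else.

\begin{claim}
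Take a colouring with its hole on an induced cycle $Q$ of $B$. If the rest of $Q$ is monochromatic, then $Q$ induces a dicycle. Otherwise $Q$ induces a symmetric digraph.
\end{claim}

\begin{proofclaim}
Sliding along $Q$, we may place the hole at any vertex $x$ of $Q=xx_1\dots x_m$. In the first case, \eqref{eq:hole} shows that $x$ has at most one outneighbour and one inneighbour on $Q$. As $x$ is arbitrary, $Q$ induces a dicycle.

In the second case, repeated rotation gives $(x_m,x_1)$ each pair of colours $(c_i,c_{i+1})$, with indices modulo $m$. Neither vertex keeps a constant colour, while the other neighbours of $x$ do. By \eqref{eq:hole}, both or neither of $x_1,x_m$ are outneighbours of $x$, and likewise for inneighbours. In at least one direction both are, so $\{c_i,c_{i+1}\}$ is the same two-element set for all $i$. Hence $m$ is even and $Q$ has odd length. As $x$ is arbitrary, either all edges of $Q$ are digons, or sources and sinks alternate around $Q$. The latter is impossible on an odd cycle.
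\end{proofclaim}

Suppose first that $B$ is not symmetric. A shortest cycle $Q$ of $B$ through an edge that is not a digon is induced, so by the claim it induces a dicycle. Again by the claim, every colouring with its hole on $Q$ is constant on the rest of $Q$. Suppose $V(Q)\ne V(B)$, and choose $x\in V(Q)$ with a neighbour $z\in V(B)\setminus V(Q)$. In a colouring with hole $x$, the two neighbours $y,y'$ of $x$ on $Q$ have the same colour, and $z$ has a different one by \eqref{eq:hole}. A shortest path from $z$ to $\{y,y'\}$ in $B-x$, ending at $y$ say, forms with $x$ a cycle that avoids $y'$. Rotating this cycle brings the colour of $z$ to $y$ and leaves $y'$ unchanged, a contradiction. So $B$ is a dicycle.

Suppose now that $B$ is symmetric. Fix a colouring with its hole in $B$, and let $S$ be the set of colours used on $B$. Sliding does not change $S$. Move the hole to any $x\in V(B)$. Every other vertex of $B$ lies on a cycle of $B$ through $x$, so rotation can bring any colour of $S$ to an outneighbour of $x$ in $B$. By \eqref{eq:hole}, no outneighbour of $x$ outside $B$ has a colour in $S$. So $x$ has exactly $|S|$ outneighbours in $B$.
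\end{proof}

\begin{lemma}\label{lem:base}
Theorem~\ref{thm:dec} holds if $D$ has at most one high vertex.
\end{lemma}

\begin{proof}
Choose a vertex $r$ such that all other vertices are low. The digraph $D-r$ is connected, and none of its blocks is a single arc because $D$ is firm. By Lemma~\ref{lem:gallai}, each block is a dicycle (possibly a digon) or a regular symmetric digraph of degree at least $2$.

Let $C$ be a block of $D-r$ that is a dicycle. Each component of $D-r-A(C)$ contains exactly one vertex $v$ of $C$; call its vertex set $R_v$. The star with centre $r$ and leaves $V(C)$, the dicycle $C$, and the pieces $D[R_v\cup\{r\}]$ form a non-trivial frame.

All blocks of $D-r$ are Eulerian, and so is $D$. Hence every arc at $r$ lies in a digon. So every arc of $D$ lies in a digon or in a block $C$ as above, which proves (i).

For (ii), we may assume that no block of $D-r$ is a dicycle, so $D$ is symmetric. Let $B$ be a block of $D-r$ containing at most one cutvertex of $D-r$. Its other vertices have at least $k-1$ neighbours in $B$, so $B$ is regular of degree at least $k-1$. A cutvertex in $B$ would then have at least $(k-1)+2$ neighbours, although it is low. Hence $B=D-r$. Since $r$ has a neighbour, $B$ is $(k-1)$-regular and $r$ is adjacent to all its vertices. The underlying graph of $B$ is not $(k-1)$-colourable, so by Brooks' Theorem it is $K_k$, or $k=3$ and it is an odd cycle. Thus $D$ is basic.
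\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

\begingroup
\setcounter{claim}{0}
\renewcommand{\theclaim}{\ref{thm:dec}.\arabic{claim}}

By Lemma~\ref{lem:base}, we may assume that $D$ has two high vertices. Take a tight set containing exactly one of these two, and split $D$ as in Definition~\ref{def:split}. By Lemma~\ref{lem:split}, each of $D_X$ and $D_Y$ is $k$-extremal and has at least one high vertex, but fewer than $D$. Let $D_1,D_2$ denote these digraphs in either order. Let $N_i$ be the set of new vertices of $D_i$; these are low and pairwise joined by digons.

\begin{claim}
Both $D_1$ and $D_2$ are firm.
\end{claim}

\begin{proofclaim}
Suppose $D_i-v-e$ is disconnected. By Lemma~\ref{lem:directed}, $v$ is high, hence old. Since $D_i-v$ is connected, $e$ is not in a digon. So $e$ is an arc of $D$, and $N_i$ lies in one component of $D_i-v-e$. Putting back the side that $N_i$ replaces, we see that $D-v-e$ is disconnected, a contradiction.
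\end{proofclaim}

So the theorem holds for $D_1$ and $D_2$ by induction. Call a frame of $D_i$ \emph{useful} unless it is trivial and its dicycle is a digon inside $N_i$.

\begin{claim}\label{clm:meet}
For a useful frame $(T,C)$ of $D_i$, one of the following holds.
\begin{itemize}
\item $N_i$ is disjoint from $T$ and lies in a single piece.
\item $N_i$ meets $T$ in a single leaf $z$, the two arcs of $C$ at $z$ are mates, and all other arcs with an end in $N_i$ lie in the piece containing $z$.
\end{itemize}
\end{claim}

\begin{proofclaim}
By Lemma~\ref{lem:frame}(b), every new vertex in $T$ is a leaf. Suppose there are two of them, $z$ and $z'$. Then $C=[z,z']$ by Lemma~\ref{lem:frame}(a), so $T$ has no other leaf. As $|N_i|=k\ge3$, there is a third new vertex. It lies outside $T$ and is adjacent to $z$ and $z'$, so its piece contains both. Hence $T$ is the edge $zz'$, and the frame is not useful.

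Thus $T$ has at most one new vertex. Since the new vertices are pairwise adjacent, they all lie in one piece, and only the assertion about mates remains. In $D_X$ we have $z=y_j$ for some $j$, and the two cut arcs at $y_j$ are mates by definition. In $D_Y$ we have $z=x^*$, and the pieces of the edges of $T-x^*$ are subdigraphs of $D[Y]$. By Lemma~\ref{lem:frame}(c), $\psi$ is constant on the tree $T-x^*$. So the two arcs of $C$ at $x^*$ have their old ends in the same colour class of $\psi$, and are mates.
\end{proofclaim}

\begin{claim}\label{clm:lift}
For every useful frame $(T_1,C_1)$ of $D_1$, there is a frame $(T,C)$ of $D$ with $A(C_1)\subseteq A(C)$ and $|E(T)|\ge|E(T_1)|$.
\end{claim}

\begin{proofclaim}
If $N_1$ is disjoint from $T_1$, we put back the side that $N_1$ replaces inside the piece containing $N_1$, and keep $T_1$ and $C_1$.

Otherwise $N_1$ meets $T_1$ in a leaf $z_1$, and the arcs $g,h$ of $C_1$ at $z_1$ are mates. By (i), $D_2$ has a frame $(T_2,C_2)$ with $g\in A(C_2)$. This frame is useful, since $g$ is a cut arc. By Claim~\ref{clm:meet}, $N_2$ meets $T_2$ in a single leaf $z_2$, and the arcs of $C_2$ at $z_2$ are again $g$ and $h$. Hence the dipaths $C_1-z_1$ and $C_2-z_2$ form with $g$ and $h$ a dicycle $C$ of $D$.

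Let $p_i$ be the neighbour of $z_i$ in $T_i$. Draw $T_1$ and $T_2$ on opposite sides of a line, touching only at $z_1=z_2$, so that both $C_1$ and $C_2$ run clockwise. Replacing the path $p_1z_1p_2$ by an edge $p_1p_2$ gives a plane tree $T$ whose leaves, in circular order, are the vertices of $C$; see Figure~\ref{fig:glue}.

The edges other than $p_1p_2$ keep their pieces, which contain no new vertex. The piece of $p_1p_2$ consists of the old vertices and the arcs of $D$ that belong to the piece of $p_1z_1$ or to that of $p_2z_2$. By Claim~\ref{clm:meet}, it contains every cut arc other than $g$ and $h$, together with both its ends. So $(T,C)$ is a frame of $D$, and $|E(T)|=|E(T_1)|+|E(T_2)|-1\ge|E(T_1)|$.
\end{proofclaim}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot] (a) at (0,-0.9) {};
\node[dot] (b) at (0,0.9) {};
\node[dot,label=left:$p_1$] (p) at (0.7,0) {};
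\node[dot,label=right:$z_1$] (z) at (2,0) {};
\draw[dashed] (a)--(p)--(b) (p)--(z);
\draw[->] (a) to[bend left=35] (b);
\draw[->] (b) to[bend left=25] node[above] {$g$} (z);
\draw[->] (z) to[bend left=25] node[below] {$h$} (a);
\node[dot,label=left:$z_2$] (zz) at (3.5,0) {};
\node[dot,label=right:$p_2$] (q) at (4.8,0) {};
\node[dot] (c) at (5.5,0.9) {};
\node[dot] (d) at (5.5,-0.9) {};
\draw[dashed] (c)--(q)--(d) (q)--(zz);
\draw[->] (zz) to[bend left=25] node[above] {$g$} (c);
\draw[->] (c) to[bend left=35] (d);
\draw[->] (d) to[bend left=25] node[below] {$h$} (zz);
\node at (7,0) {$\Longrightarrow$};
\node[dot] (A) at (8.5,-0.9) {};
\node[dot] (B) at (8.5,0.9) {};
\node[dot,label=left:$p_1$] (P) at (9.2,0) {};
\node[dot,label=right:$p_2$] (Q) at (10.8,0) {};
\node[dot] (C) at (11.5,0.9) {};
\node[dot] (D) at (11.5,-0.9) {};
\draw[dashed] (A)--(P)--(B) (P)--(Q) (C)--(Q)--(D);
\draw[->] (A) to[bend left=35] (B);
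\draw[->] (B) to[bend left=10] node[above] {$g$} (C);
\draw[->] (C) to[bend left=35] (D);
\draw[->] (D) to[bend left=10] node[below] {$h$} (A);
\end{tikzpicture}
\caption{Gluing a frame of $D_1$ to a frame of $D_2$. Trees are dashed and pieces are not drawn.}
\label{fig:glue}
\end{figure}

Every arc of $D$ is an arc of $D_X$ or of $D_Y$. By induction it lies on the dicycle of a frame there, and this frame is useful because the arc has an old end. Claim~\ref{clm:lift} now gives (i).

The digraph $D_X$ has a high vertex and three pairwise adjacent low vertices. No basic digraph has both: a complete one has no high vertex, and the rim of an odd wheel with a high centre has length at least $5$. So $D_X$ has a non-trivial frame by induction, and Claim~\ref{clm:lift} gives (ii). \qed
\endgroup

\section{The structure theorem}\label{sec:structure}

\begin{theorem}[\cite{AAC23}]\label{thm:structure}
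Let $k\ge3$. A digraph is $k$-extremal if and only if it belongs to $\hk$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:converse}. For the other, let $D$ be $k$-extremal and not basic. If $D$ is not firm, then it is a directed Haj\'os join of smaller $k$-extremal digraphs by Lemma~\ref{lem:directed}. If $D$ is firm, then it has a non-trivial frame by Theorem~\ref{thm:dec}, so it is a Haj\'os tree join of smaller $k$-extremal digraphs by Lemma~\ref{lem:frame}. In both cases $D\in\hk$ by induction on the number of vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dic(D)=k+1$, then $D$ has a $(k+1)$-dicritical subdigraph $H$. By Lemma~\ref{lem:block}, $H$ is a block of a strong component of $D$. Since $\lambda(H)\le k$, it is $k$-extremal, so $H\in\hk$ by Theorem~\ref{thm:structure}. Conversely, if $D$ contains a member of $\hk$, then $k+1\le\dic(D)\le\lambda(D)+1=k+1$.
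\end{proof}

\section{The case $k=2$}

Theorem~\ref{thm:main} does not cover $k=2$, for which a characterization is conjectured in~\cite{AAC23}. Our argument does not settle that conjecture: the proof of Lemma~\ref{lem:frame} needs a third colour, and the induction needs a triangle of new vertices. The corresponding question for hypergraphs was recently answered by Yue~\cite{Y26}, who shows that hyperwheels and Haj\'os joins do not suffice there.

\end{document}
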